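\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb,enumitem,hyperref}
\setlist{nosep}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\OB}{OPT_B}
\newcommand{\OT}{OPT_{\mathrm{BST}}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Run}{\textsc{Run}}
\newcommand{\Sweep}{\textsc{Sweep}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}

\title{Search sequences on which B-trees are no faster\\ than binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Demaine, Iacono, Koumoutsos and Langerman formalized self-adjusting B-trees with splits, joins and rotations. They conjectured that every binary search tree (BST) algorithm can be turned into a B-tree algorithm that is faster by a factor of $\Theta(\log B)$. We disprove this conjecture and show that the best general speedup is a constant. For every $B$ and $h$ there are arbitrarily long search sequences that a BST executes in amortized time $O(h)$ per search, and on which every B-tree algorithm, even an offline one, needs amortized time $\Omega(h)$. The constants do not depend on $B$ or $h$, and $\log n=O(h(\log Bh)^{1+\delta})$ suffices for any fixed $\delta>0$. The conjecture also fails for splay trees and for Greedy in particular.
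\end{abstract}

\section{Introduction}

A B-tree node does the work of about $\log B$ levels of a balanced binary search tree (BST). This is why B-trees search in $O(\log_B n)$ steps. On structured search sequences a BST with rotations can be much faster than $\log n$ per search, and four decades of work on the dynamic optimality conjecture~\cite{ST85} have explored how much. It is natural to ask whether the two savings can be had together.

Demaine, Iacono, Koumoutsos and Langerman~\cite{DIKL21} conjectured that they can: every BST algorithm should have a B-tree counterpart, possibly randomized, whose cost is smaller by a factor of $\Theta(\log B)$. They proved this for static trees. They also observed that the conjecture would give B-tree versions of splay trees and Greedy, and would carry dynamic optimality from BSTs to B-trees.

We show that the conjecture is false. On some sequences large nodes save only a constant factor, even for a B-tree that knows the whole sequence in advance.

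\paragraph{The B-tree.}
We use the trees of~\cite{DIKL21}, whose leaves need not be at the same depth.

\begin{definition}\textbf{B-trees and ranges.}
A B-tree on $[n]=\{1,\dots,n\}$ is a multiway search tree in which every node stores between $1$ and $B-1$ keys. The \emph{range} of a node is the interval of keys stored in its subtree. Removing the keys of a node from its range leaves a collection of maximal intervals, and these are the ranges of its children.
\end{definition}

\paragraph{The model.}
An algorithm executes a sequence $X=\langle x_1,\dots,x_m\rangle$ of searches in $[n]$. For each search it places a pointer at the root at unit cost, and it must bring the pointer to the node that stores $x_t$. A BST algorithm pays one unit to move the pointer to a neighbor, or to rotate the current node with its parent. A B-tree algorithm pays one unit for each of the following:
\begin{itemize}
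\item moving the pointer to a neighbor;
\item splitting the current node at a key, which moves to the parent (or to a new root);
\item joining two adjacent siblings and the key between them;
\item rotating an edge, which redistributes the keys of a node and its parent so that the node holds a new consecutive part of them.
\end{itemize}
Let $\OT(X)$ and $\OB(X)$ be the optimal offline costs in the two models, each with a free choice of initial tree. Logarithms are binary.

\paragraph{The optimal running times.}
A B-tree can imitate a BST, so $\OB(X)=O(\OT(X))$. Every search costs at least one unit, so the weakest form of the conjecture says that, for all sufficiently long $X$,
\begin{equation}\label{e:conj}
\OB(X)=O\!\left(\frac{\OT(X)}{\log B}+m\right).
\end{equation}
Our main result is that imitation cannot be improved in general.

\begin{theorem}\label{t:main}\textbf{No speedup.}
For every $\delta>0$ there are constants $c,C>0$ with the following property. Let $B\ge2$, $h\ge1$ and $n$ be integers with $\log n\ge C\,h(\log Bh)^{1+\delta}$. Then there are arbitrarily long sequences $X$ of $m$ searches in $[n]$ with
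\[
\OT(X)\le C\,hm\qquad\text{and}\qquad \OB(X)\ge c\,hm .
\]
\end{theorem}

Taking $h=\lceil\log B\rceil$ shows that \eqref{e:conj} fails by a factor of $\Omega(\log B)$, which is the largest possible. The condition on $n$ is close to necessary, because a balanced B-tree rules out the conclusion unless $\log n=\Omega(h\log B)$.

\paragraph{Lower bound.}
Our bookkeeping resembles, and takes its terms from, that of Iacono and Pareek~\cite{IP26} for weight-balanced trees. They replace depths by \emph{levels}, the logarithms of weights, which are unaffected by restructuring elsewhere in the tree. They then use a \emph{marking scheme} to charge each conflict between nearby keys to an operation, with a bounded number of marks per operation.

Our B-trees obey no balance invariant, but node capacity plays a similar role. We give levels to certain parts of the key space, called \emph{cells}. The level of a cell is the logarithm of the size of a set that the algorithm has not pushed into lower nodes within the cell. Capacity bounds almost all levels by roughly $\log B$. On the other hand, the search sequence forces levels to drop along the edges of a fixed directed graph, except at cells where the algorithm pays. We choose a graph that keeps a long path even after a constant fraction of its vertices is deleted. The algorithm must therefore pay at a constant fraction of the cells.

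\paragraph{Upper bound.}
The BST has to follow the edges of this graph at constant amortized cost per edge, although they may be arbitrary. We interleave many copies of the graph. Consecutive vertices then have consecutive out-neighbors, and a constant number of scanning fingers can serve them all.

\subsection{Related work}

\paragraph{Self-adjusting B-trees.}
Sherk~\cite{She95} generalized splaying to multiway trees. Bose, Dou\"ieb and Langerman~\cite{BDL08} studied B-trees that split and join but do not rotate. The working-set bound divided by $\log B$ is optimal in their model, so sequential access already separates it from BSTs. Rotations were added in~\cite{DIKL21} to remove this obstacle. That paper proves $\OT(X)=O(\OB(X)\log B)$, and gives the Belga B-tree, which is $O(\log\log n)$-competitive when $B=\log^{O(1)}n$. It also shows that the conversion of a static BST needs randomization. This does not affect \eqref{e:conj}, which is amortized and offline. We know of no earlier counterexample to \eqref{e:conj}, by any unbounded factor.

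\paragraph{Dynamic optimality for binary search trees.}
Tango trees~\cite{DHIP07} are $O(\log\log n)$-competitive with respect to a lower bound of Wilber~\cite{Wil89}. We borrow from them the idea of storing a root-to-leaf path of a reference tree in an auxiliary tree. Sublogarithmic competitive ratios were recently proved for splay trees~\cite{CHH26} and for Greedy~\cite{GPSW26,Lew26}. Section~\ref{s:cons} combines these with our theorem. Viewing an execution in the key--time plane follows~\cite{DHIKP09}.

\paragraph{Depth-robust graphs and rectangles.}
Graphs whose long paths survive many deletions go back to Erd\H{o}s, Graham and Szemer\'edi~\cite{EGS75} and Valiant~\cite{Val77}. We use Schnitger's bounded-degree construction~\cite{Sch83}; see~\cite{BC21} for a recent account. In the key--time plane, our cells are rectangles indexed by a prefix and a complementary suffix of a word. Pach and Tardos~\cite{PT13} used rectangles of this kind, grouped into siblings, to prove lower bounds for $\varepsilon$-nets. Their construction guided ours.

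\paragraph{Organization of the paper.}
Section~\ref{s:seq} defines the search sequence. Section~\ref{s:lower} proves the lower bound for B-trees and Section~\ref{s:upper} the upper bound for BSTs; together they prove Theorem~\ref{t:main}. Section~\ref{s:cons} draws consequences. Appendix~\ref{s:lists} constructs the auxiliary trees used in the upper bound.

\section{The Search Sequence}\label{s:seq}

Fix $\delta>0$. From now on, hidden constants depend only on $\delta$.

\subsection{The graph}

The proof of Theorem~\ref{t:main} uses one external result.

\begin{lemma}[Schnitger~\cite{Sch83}]\label{l:robust}\textbf{Depth-robust graphs.}
There are constants $\Delta$ and $\varepsilon\in(0,1)$ such that, for every $H\ge1$, there is a directed acyclic graph $G$ with $M=O(H^{1+\delta/2})$ vertices and out-degree at most $\Delta$ with the following property. After any set of at most $\varepsilon M$ vertices is deleted, a directed path with more than $H$ edges remains.
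\end{lemma}

Schnitger's statement is that, for each fixed $\eta>0$, there are bounded-degree acyclic graphs with at most $p2^{p+2}$ vertices from which $\Omega(p2^p)$ edges must be removed to reduce the depth to $2^{(1-\eta)p}$. Deleting a vertex removes $O(1)$ edges, so the lemma follows by taking $\eta$ small and $p$ just large enough.

By adding isolated vertices and halving $\varepsilon$, we may assume that $M\ge2$ is a power of two. Number the vertices $1,\dots,M$ so that every edge goes to a larger number. Let $P$ be the least power of two that is at least $\log M$, and put
\[
D\coloneqq MP=O(H^{1+\delta}),\qquad K\coloneqq\lceil4/\varepsilon\rceil,\qquad Q\coloneqq2hD .
\]
Choose $H=\lceil2\log Bh\rceil+H_0$, where the constant $H_0$ is large enough that $2^{H/2}\ge2D$. Since also $2^{H/2}\ge Bh$, we have
\begin{equation}\label{e:H}
BQ\le2^H .
\end{equation}

We write $(\alpha,i)$ for the index $(\alpha-1)P+i\in[D]$, where $\alpha\in[M]$ and $i\in[P]$. The indices with a given $\alpha$ form \emph{layer} $\alpha$. For $j=(\alpha,i)$ define
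\[
\Gamma(j)\coloneqq\{(\beta,i)\mid \alpha\to\beta\text{ is an edge of }G\}.
\]
Thus $\Gamma$ consists of $P$ interleaved copies of $G$, and $k>j$ for all $k\in\Gamma(j)$.

\subsection{Columns and cells}

For a word $w\in[K]^D$, the notations $w_{\le j}$, $w_{<j}$ and $w_{>j}$ denote the obvious prefixes and suffix. The word $w[k\to a]$ is $w$ with its $k$th letter replaced by $a$.

We define an ordered set of \emph{columns}. Each word of length $D$ is a column. Each word $z$ over $[K]$ of length less than $D$ contributes $K+1$ further columns $g_0(z),\dots,g_K(z)$, its \emph{guards}. Let $\col(w)$ be the single column $w$ if $|w|=D$, and otherwise let
\[
\col(z)\coloneqq g_0(z),\ \col(z1),\ g_1(z),\ \dots,\ \col(zK),\ g_K(z).
\]
The list belonging to the empty word orders all the columns. We identify it with $[N]$, where $N\le3K^D$. For nonempty $z$, the interval $\col(z)$ is \emph{flanked} by two guards of the word obtained by deleting the last letter of $z$. A guard of $z'$ lies in $\col(z)$ exactly when $z$ is a prefix of $z'$.

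\begin{definition}\textbf{Cells.}
A \emph{cell} is a pair $(j,w)\in[D]\times[K]^D$.
\begin{itemize}
\item Its \emph{span} is $\col(w_{\le j})$.
\item Its \emph{fences} are the guards of the words $w_{<k}$ with $k\in\Gamma(j)$.
\item Its \emph{children} are the cells $(k,w[k\to a])$ with $k\in\Gamma(j)$ and $a\ne w_k$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:cells}\textbf{Spans of children.}
The span of a cell contains its fences and the spans of its children. The spans of the children are pairwise disjoint, contain no fence, and are each flanked by two fences.
\end{lemma}
\begin{proof}
For $k>j$, the word $w_{\le j}$ is a prefix of $w_{<k}$. The span of a child is $\col(w_{<k}a)$ with $a\ne w_k$, and it is flanked by guards of $w_{<k}$. None of the words $w_{<k}a$ is a prefix of another one or of $w$.
\end{proof}

\subsection{The base sequence}

The following procedures request columns. In both, $s\in[K]^{D-j}$.
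\begin{description}
\item[$\Sweep(j,s)$, for $j\ge1$.] Request, in increasing order, all guards of words of length $j-1$ and all fences of the cells $(j,zs)$ with $z\in[K]^j$.
\item[$\Run(j,s)$.] If $j=0$, request column $1$. Otherwise perform
\[
\Sweep(j,s),\ \Run(j-1,1s),\ \Sweep(j,s),\ \dots,\ \Run(j-1,Ks),\ \Sweep(j,s).
\]
\end{description}
The \emph{base sequence} $Y$ is the output of $\Run(D,s)$ with $s$ empty. For each $j$ there are $(K+1)K^{D-j}$ sweeps of $\Theta(K^j)$ requests each, so the length of $Y$ is
\begin{equation}\label{e:mu}
\mu=\Theta(DK^D).
\end{equation}
For $j\le j'$, the call $\Run(j,s)$ lies inside $\Run(j',s')$ if $s'$ is a suffix of $s$. Otherwise the two calls are disjoint.

The \emph{call} of a cell $(j,w)$ is $\Run(j,w_{>j})$. Its \emph{windows} are the $K-1$ subcalls $\Run(j-1,bw_{>j})$ with $b\ne w_j$.

\begin{lemma}\label{l:windows}\textbf{Windows.}
Each window of a cell lies inside a window of each of its children. The fences of the cell, and the two guards flanking its span, are requested within its call both before and after each window.
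\end{lemma}
\begin{proof}
A window of $(j,w)$ lies inside $\Run(k-1,w_kw_{>k})$ for every $k>j$. This is a window of $(k,w[k\to a])$ whenever $a\ne w_k$. The second statement holds because $\Sweep(j,w_{>j})$ precedes and follows each window.
\end{proof}

\subsection{Nesting}

To make the cost per search large, we nest $h$ copies of the base sequence. Give the $r$th word of $[N]^h$, in lexicographic order, the key $2r-1$. Since $\log(2N^h)=O(hD)=O(h(\log Bh)^{1+\delta})$, the hypothesis of Theorem~\ref{t:main} gives $n\ge2N^h$. For a word $v$ over $[N]$ of length at most $h$, let $I(v)$ be the smallest interval that contains the keys of all extensions of $v$. If $|v|<h$ we call $v$ a \emph{module}, and we regard $I(v1),\dots,I(vN)$ as its $N$ columns.

Every module reads its own copy of $Y$ cyclically. To generate the search $x_t$, start at the empty word. While the current word $v$ is a module, \emph{visit} it: let it read its next request $y$, and continue with $vy$. Then $x_t$ is the key of the final word. In particular, $x_t$ lies in the requested column of every module visited at time $t$.

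Let $X$ consist of the first $m$ searches, where $m$ is a multiple of $\mu^h$. A \emph{round} is one complete reading of $Y$ by one module. By induction on $|v|$, the number of visits to $v$ is a multiple of $\mu^{h-|v|}$. So the $hm$ visits split into exactly $hm/\mu$ rounds. Each round has its own copy of the $DK^D$ cells. Within a round, we identify calls and windows with the sets of times of the corresponding visits.

\section{Lower Bound}\label{s:lower}

Throughout this section we fix an execution of $X$ by a B-tree algorithm, and let $A$ be its cost.

\subsection{Algorithm}

We need only two properties of the unit-cost operations. First, each increases the depth of the pointer by at most one. Second, each creates at most two new ranges: a split creates two, and a join or a rotation creates one.

Let $\JJ_t$ be the set of ranges of the tree at the moment when the pointer first reaches $x_t$ during search $t$.

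\begin{definition}\textbf{Rests.}
A \emph{rest} is a pair $(J,\tau)$ in which $\tau$ is a maximal interval of times such that $J\in\JJ_t$ for all $t\in\tau$, and $x_t\notin J$ for all $t\in\tau$ except possibly the first. Let $\RR$ be the set of rests.
\end{definition}

Every pair $(J,t)$ with $J\in\JJ_t$ belongs to exactly one rest.

\begin{lemma}\label{l:rests}\textbf{Rests and running time.}
$|\RR|\le n+3A$.
\end{lemma}
\begin{proof}
At most $n$ rests begin at time $1$. If a rest of $J$ begins at time $t>1$, then $J\notin\JJ_{t-1}$ or $x_t\in J$. The first case occurs at most $2A$ times, since an operation created $J$ between the two moments. The number of ranges in $\JJ_t$ that contain $x_t$ is the number of nodes on the path from the root to $x_t$. This is at most the cost of search $t$, so the second case occurs at most $A$ times.
\end{proof}

For an interval $J$ of keys and a module $v$, let $C_v(J)$ be the set of columns of $v$ that are entirely contained in $J$. It is an interval of columns.

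\begin{lemma}\label{l:confine}\textbf{Fences confine rests.}
Consider a rest $(J,\tau)$ and a cell in a round of module $v$. Suppose that $\tau$ meets a window of the cell, and that $C_v(J)$ contains a fence of the cell or a guard flanking its span. Then every visit to $v$ during $\tau$ belongs to the call of the cell in that round.
\end{lemma}
\begin{proof}
Let $t\in\tau$ lie in the window. By Lemma~\ref{l:windows}, the column in question is requested at times $t'<t<t''$ of the call. Hence $x_{t'},x_{t''}\in J$, and the definition of a rest gives $\tau\subseteq[t',t'')$.
\end{proof}

\subsection{Levels}

In this subsection and the next we fix one round, of a module $v$.

A rest $(J,\tau)$ \emph{cuts} a cell if $\tau$ meets a window of the cell, and $C_v(J)$ is contained in the span of the cell and contains one of its fences. A cell is \emph{cut} if some rest cuts it.

We define the set $E(j,w)$ of \emph{exposed} columns of a cell by induction on decreasing $j$. If the cell is cut, then $E(j,w)$ is empty. Otherwise it consists of the fences of the cell and the exposed columns of all its children. By Lemma~\ref{l:cells} this union is disjoint and lies in the span. The \emph{weight} and the \emph{level} of the cell are
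\[
\wt(j,w)\coloneqq|E(j,w)|+1,\qquad \ell(j,w)\coloneqq\lfloor\log\wt(j,w)\rfloor\ge0 .
\]

Partition the cells into \emph{lines} $\{(k,w[k\to a])\mid a\in[K]\}$. In each line, call the two cells of largest weight \emph{leaders}, breaking ties arbitrarily.

The cell $(k,w)$ is not a child of $(j,w)$, but the other cells of its line are. This lets us compare levels along an edge of $\Gamma$ without changing $w$.

\begin{lemma}\label{l:drop}\textbf{Levels drop along edges.}
Let $k\in\Gamma(j)$. If $(j,w)$ is not cut and $(k,w)$ is not a leader, then $\ell(j,w)\ge\ell(k,w)+1$.
\end{lemma}
\begin{proof}
Both leaders of the line of $(k,w)$ are children of $(j,w)$, and each has weight at least $\wt(k,w)$. The set $E(j,w)$ contains their disjoint exposed sets and at least one fence. Hence $\wt(j,w)\ge2\wt(k,w)$.
\end{proof}

\subsection{Levels and algorithm}

\begin{lemma}\label{l:exposed}\textbf{Inner ranges miss exposed columns.}
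Let $t$ lie in a window of $(j,w)$, and let $J\in\JJ_t$. If $C_v(J)$ is contained in the span of $(j,w)$, then it is disjoint from $E(j,w)$.
\end{lemma}
\begin{proof}
We use induction on decreasing $j$. If the cell is cut there is nothing to prove, so assume it is not. Then $C_v(J)$ contains no fence, since otherwise the rest containing $(J,t)$ would cut the cell.

Suppose that $C_v(J)$ contains an exposed column of a child. It is an interval and contains neither of the fences flanking the span of that child, so it lies inside that span. By Lemma~\ref{l:windows}, $t$ lies in a window of the child. This contradicts the induction hypothesis.
\end{proof}

It remains to deal with ranges that enter a span from outside. The \emph{test time} of a cell is the first time in its first window. A range $J$ \emph{straddles} the cell if it is present at the test time, and $C_v(J)$ meets the span but neither contains it nor is contained in it. The cell is \emph{crowded} if at least $Q$ ranges straddle it.

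\begin{lemma}\label{l:cap}\textbf{Capacity bounds levels.}
A cell that is not crowded has level at most $H$.
\end{lemma}
\begin{proof}
Consider the B-tree at the test time of the cell $(j,w)$. For a column $g\in E(j,w)$, let $u(g)$ be the lowest node whose range contains all of $g$. Some key in $g$ is stored at $u(g)$, since otherwise $g$ would lie in the range of a child of $u(g)$. So each node equals $u(g)$ for at most $B-1$ columns $g$.

By Lemma~\ref{l:exposed}, the range of $u(g)$ either straddles the cell or contains its whole span. Fewer than $Q$ nodes are of the first kind. The nodes of the second kind lie on one path from the root, and only the lowest of them can be $u(g)$. Therefore $|E(j,w)|\le(B-1)Q$, and \eqref{e:H} gives $\wt(j,w)\le BQ\le2^H$.
\end{proof}

\begin{lemma}\label{l:many}\textbf{Many cells are cut or crowded.}
In every round, at least $\frac{\varepsilon}{2}DK^D$ cells are cut or crowded.
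\end{lemma}
\begin{proof}
Call a cell \emph{bad} if it is cut, crowded or a leader. Fix $w\in[K]^D$ and $i\in[P]$. The $M$ cells $((\alpha,i),w)$ correspond to the vertices of $G$.

Suppose that at most $\varepsilon M$ of them are bad. By Lemma~\ref{l:robust}, the others contain a path with more than $H$ edges. Its first cell has level at most $H$ by Lemma~\ref{l:cap}, and the level drops along every edge by Lemma~\ref{l:drop}. This is impossible, because levels are nonnegative.

Summing over $w$ and $i$ shows that more than $\varepsilon DK^D$ cells are bad. There are $\frac2K DK^D\le\frac\varepsilon2DK^D$ leaders.
\end{proof}

\subsection{Marking scheme}

We now consider the cells of all rounds of all modules together.

\begin{description}
\item[Type 1 mark.] Every cut cell marks one rest that cuts it.
\item[Type 2 marks.] Every crowded cell chooses $Q$ ranges that straddle it. For each chosen range $J$, it marks the rest of $J$ that contains its test time.
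\end{description}

\begin{lemma}\label{l:marks}\textbf{Few marks per rest.}
A rest receives at most one mark of type 1 and at most $Q$ marks of type 2.
\end{lemma}
\begin{proof}
Fix a rest $(J,\tau)$.

\emph{Type 1.} We first show that the rest determines the module. Suppose that it cuts a cell of module $v$. Then $C_v(J)$ is nonempty and, being inside a span, excludes columns $1$ and $N$. As $J$ is an interval, $J\subseteq I(v)$. If the same holds for a second module $v'$, the two modules are nested. Say $I(v')$ lies in a column of $v$. Since $J\subseteq I(v')$ contains a whole column of $v$, we get $J=I(v')$. But then $C_{v'}(J)$ includes column $1$, a contradiction.

Now suppose that the rest cuts cells $(j,w)$ and $(j',w')$ of $v$, with $j\le j'$. By Lemma~\ref{l:confine}, all visits to $v$ during $\tau$ belong to the call $\Run(j,w_{>j})$ of the first cell. So the two cells are in the same round, and this call meets a window $\Run(j'-1,bw'_{>j'})$ with $b\ne w'_{j'}$.

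If $j=j'$, this forces $w_{>j}=w'_{>j}$. The two spans intersect, so also $w_{\le j}=w'_{\le j}$, and the cells are equal.

If $j<j'$, then $bw'_{>j'}$ is a suffix of $w_{>j}$. Hence $w_{j'}=b\ne w'_{j'}$, and $w'_{\le j'}$ is not a prefix of $w$. The span of $(j',w')$ therefore contains no fence of $(j,w)$. This is a contradiction, because $C_v(J)$ lies in that span and contains such a fence.

\emph{Type 2.} Suppose that a cell of module $v$ with span $\col(z)$ marks the rest. The interval from the first key to the last key of this span meets $J$ and is not contained in $J$. So it contains an endpoint of $J$. A key lies in $I(v)$ for at most $h$ modules $v$. Within a module it lies in at most $D$ such intervals, one for each length of $z$. This leaves at most $2hD=Q$ possibilities for the pair $(v,z)$.

Fix such a pair. Since $J$ straddles the cell, $C_v(J)$ contains a guard flanking $\col(z)$. Distinct cells of $v$ with span $\col(z)$, whether in the same round or not, have disjoint calls. By Lemma~\ref{l:confine}, at most one of them marks the rest.
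\end{proof}

\begin{theorem}\label{t:lb}\textbf{B-trees are slow on $X$.}
Every B-tree algorithm, from every initial tree, has cost at least $\Omega(hm)-n/3$ on $X$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:marks}, at most $|\RR|$ cells are cut and at most $Q|\RR|/Q=|\RR|$ cells are crowded. Lemma~\ref{l:many} and \eqref{e:mu} give
\[
2|\RR|\ \ge\ \frac{hm}{\mu}\cdot\frac\varepsilon2DK^D\ =\ \Omega(hm).
\]
Finally, $A\ge(|\RR|-n)/3$ by Lemma~\ref{l:rests}.
\end{proof}

The bound holds for each execution, so it also holds for randomized algorithms.

\section{Upper Bound}\label{s:upper}

We first execute the base sequence, and then nest the execution. In this section a \emph{tree} is a full binary tree with ordered leaves. A request for a column is served by walking from the root to its leaf.

\subsection{Rebuilding}

A tree is \emph{built on} a sequence of trees, its \emph{pieces}, if it is obtained by substituting them in order for the leaves of some tree. Two trees are \emph{$r$-close} if they are built on a common sequence of at most $r$ pieces. A \emph{right comb} is a tree in which every left child is a leaf, and a \emph{left comb} is its mirror image. Empty pieces are always omitted. The next fact is standard.

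\begin{lemma}\label{l:rebuild}\textbf{Close trees.}
One of two $r$-close trees can be turned into the other with $O(r)$ unit-cost BST operations, starting and ending at the root and leaving the pieces intact.
\end{lemma}
\begin{proof}
Fewer than $r$ nodes lie above the pieces. Walk down the right spine, and rotate up the left child of the current node as long as that child is one of these nodes. Each rotation adds a node to the spine, so $O(r)$ operations produce the right comb on the pieces. Then perform in reverse the same procedure for the target tree.
\end{proof}

\subsection{Trees for cells}

The following lemma is where the interleaving of the copies of $G$ is used. It is proved in Appendix~\ref{s:lists}.

\begin{lemma}\label{l:lists}\textbf{Auxiliary trees.}
There are trees $U_j$ with leaves $j+1,\dots,D$, for $j\in[D]$, and numbers $c_j\ge1$ with $\sum_jc_j=O(D)$, such that the following hold. (The tree $U_D$ is empty.)
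\begin{enumerate}[label=(\roman*)]
\item Every $k\in\Gamma(j)$ has depth $O(1)$ in $U_j$.
\item For $j\ge2$, the tree $U_{j-1}$ is built on a sequence of at most $c_j$ pieces whose first piece is the leaf $j$, and $U_j$ is built on the remaining ones.
\end{enumerate}
\end{lemma}

We define a tree $S(j,w)$ on the span of each cell, by induction on decreasing $j$. Suppose that the trees $S(k,\cdot)$ are known. Consider the sequence
\[
\Sigma_k(w)\coloneqq g_0(w_{<k}),\ S(k,w[k\to1]),\ g_1(w_{<k}),\ \dots,\ S(k,w[k\to K]),\ g_K(w_{<k}).
\]
Let $S_k^-(w)$ be the right comb on the members of $\Sigma_k(w)$ before $S(k,w)$. Let $S_k^+(w)$ be the right comb on the members after it.

The tree $S(j,w)$ is the right comb on three pieces:
\begin{enumerate}
\item $U_j$, with each leaf $k$ replaced by $S_k^-(w)$;
\item the column $w$;
\item the mirror image of $U_j$, with each leaf $k$ replaced by $S_k^+(w)$.
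\end{enumerate}
In particular $S(D,w)$ is the single column $w$. The leaves of $S(j,w)$ are the columns of $\col(w_{\le j})$ in the correct order. By Lemma~\ref{l:lists}(i), every fence of $(j,w)$ has depth $O(1)$ in $S(j,w)$.

For $j\ge1$ and $s\in[K]^{D-j}$, let $F(j,s)$ be the sequence that consists of the trees $S(j,zs)$ with $z\in[K]^j$ and the guards of all words shorter than $j$, in column order. It covers all columns and has at most $3K^j$ members.

\begin{lemma}\label{l:step}\textbf{Entering a subcall.}
Let $j\ge2$ and $b\in[K]$. Any tree built on $F(j,s)$ and any tree built on $F(j-1,bs)$ are $O(c_jK^j)$-close.
\end{lemma}
\begin{proof}
We obtain $F(j,s)$ from $F(j-1,bs)$ by replacing each member $S(j-1,w)$ with the sequence $\Sigma_j(w)$. So it suffices to find $O(c_j)$ pieces on which both $S(j-1,w)$ and every tree built on $\Sigma_j(w)$ are built.

Take the $2K$ members of $\Sigma_j(w)$ other than $S(j,w)$, and the column $w$. In addition, for each piece of $U_j$ in Lemma~\ref{l:lists}(ii), take its copy in the first piece of $S(j,w)$ and its mirrored copy in the third. The tree $S(j,w)$ is built on the column $w$ and these copies. By Lemma~\ref{l:lists}(ii), $S(j-1,w)$ is built on the same pieces together with $S_j^-(w)$ and $S_j^+(w)$. These two trees are built on the other members of $\Sigma_j(w)$.
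\end{proof}

\subsection{Search algorithm}

\begin{lemma}\label{l:base}\textbf{The base sequence is linear.}
Starting from any tree on the $N$ columns, $Y$ can be executed in time $O(\mu)$.
\end{lemma}
\begin{proof}
We maintain that the tree is built on $F(j,s)$ at the beginning and at the end of $\Run(j,s)$, for $j\ge1$. This holds initially, because the members of $F(D,s)$ are the individual columns.

To execute $\Sweep(j,s)$, we make the members of $F(j,s)$ \emph{current} one after another. When a member is current, the tree is the right comb on three pieces: the left comb on the earlier members, the current member, and the right comb on the later members. The first such tree is reached in time $O(K^j)$ by Lemma~\ref{l:rebuild}, and consecutive ones are $4$-close. Each request is either a member of $F(j,s)$ or a fence inside a member. So it has depth $O(1)$ when that member is current. The sweep takes time $O(K^j)$.

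For $j\ge2$, we rebuild the tree before and after each of the $K$ subcalls. By Lemmas~\ref{l:rebuild} and~\ref{l:step}, this takes time $O(c_jK^j)$. For $j=1$, each subcall requests column $1$. This column is one of the $O(1)$ members of $F(1,s)$, so it has depth $O(1)$.

There are $K^{D-j}$ calls with first argument $j$. The total time is
\[
\sum_{j=1}^DK^{D-j}\cdot O(c_jK^j)=O(DK^D)=O(\mu).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:ub}\textbf{BSTs are fast on $X$.}
$\OT(X)=O(hm)$.
\end{theorem}
\begin{proof}
Give each module a tree on its $N$ columns, whose internal nodes are the $N-1$ even keys that separate these columns. If $vy$ is a module, substitute its tree for leaf $y$ of the tree of $v$. This gives a BST on $[2N^h-1]$. Make it the left subtree of the key $2N^h$, and put any larger keys in the right subtree.

A search descends through the $h$ modules that it visits. In each one, it performs the rebuilding that Lemma~\ref{l:base} schedules before the next request of that module, and then walks to the requested column. Rebuilding leaves the subtrees of the columns intact. Rebuilding scheduled after the last request of a round can be skipped. Each of the $hm/\mu$ rounds takes time $O(\mu)$.
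\end{proof}

Theorem~\ref{t:main} follows from Theorems~\ref{t:lb} and~\ref{t:ub} by taking $m$ to be any sufficiently large multiple of $\mu^h$. The BST algorithm can also be regarded as online. It follows this schedule as long as the input agrees with $X$, and searches without rotations otherwise.

\section{Consequences}\label{s:cons}

If $B=n^{\Omega(1)}$, then \eqref{e:conj} holds trivially. It fails for almost all smaller unbounded $B$.

\begin{cor}\label{c:range}\textbf{Range of block sizes.}
Fix $\eta\in(0,\frac12)$, and let $n$ be sufficiently large. If $B\le2^{(\log n)^{1-\eta}}$, there are arbitrarily long sequences $X$ with
\[
\frac{\OB(X)}{\OT(X)/\log B+m}=\Omega\!\left(\min\{\log B,(\log n)^{\eta/2}\}\right).
\]
If $B\le2^{(\log n)^{1/2-\eta}}$, the ratio can be made $\Omega(\log B)$.
\end{cor}
\begin{proof}
The ratio given by Theorem~\ref{t:main} is $\Omega(\min\{\log B,h\})$. Use $\delta=\eta/2$. Take $h=\lceil(\log n)^{\eta/2}\rceil$ for the first statement and $h=\lceil\log B\rceil$ for the second. In both cases $h(\log Bh)^{1+\delta}=o(\log n)$.
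\end{proof}

One might hope that the conjecture survives for the two algorithms named in~\cite{DIKL21}. On sufficiently long sequences, splay trees cost $O(\OT(X)\log\log n\,(\log\log\log n)^2)$~\cite{CHH26}, and Greedy costs $O(\OT(X)\log\log n)$~\cite{Lew26}. These bounds rule out that hope.

\begin{cor}\textbf{Splay trees and Greedy.}
For every large $B$ there are arbitrarily long sequences on which the optimal offline B-tree is faster than Greedy by a factor of at most $O(\log\log B)$. On the same sequences it is faster than splay trees by a factor of at most $O(\log\log B\,(\log\log\log B)^2)$. Neither algorithm has a B-tree counterpart satisfying the conjecture.
\end{cor}
\begin{proof}
Apply Theorem~\ref{t:main} with $\delta=1$, $h=\lceil\log B\rceil$ and $\log n=\Theta(\log^3B)$. Then $\OT(X)=O(\OB(X))$ and $\log\log n=O(\log\log B)$, which gives the two factors. The conjectured counterparts would cost $(\log\log B)^{O(1)}$ per search, whereas $\OB(X)=\Omega(m\log B)$.
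\end{proof}

The Belga B-tree is analyzed against a BST lower bound divided by $\log B$. By Corollary~\ref{c:range}, no analysis of this kind can give a competitive ratio of $o(\log B)$ when $B\le2^{(\log n)^{1/2-\eta}}$. We do not settle whether an $O(\log\log n)$-competitive B-tree exists for large $B$. Our result shows that proving this would require a lower bound specific to B-trees.

\appendix
\section{Auxiliary Trees}\label{s:lists}

We prove Lemma~\ref{l:lists}. Write $(\beta,i..i')$ for the sequence of indices $(\beta,i),\dots,(\beta,i')$, which is empty if $i>i'$.

\paragraph{Blocks and gaps.}
Since $D$ is a power of two, there is a perfect binary tree with leaves $1,\dots,D$. Call its subtrees \emph{blocks}. Any two blocks are nested or disjoint. Every interval of indices is the disjoint union of the maximal blocks that it contains, and there are $O(\log D)=O(P)$ of these.

A \emph{gap of layer $\alpha$} is a maximal interval formed by layers after $\alpha$ that are not out-neighbors of $\alpha$ in $G$. There are at most $\Delta+1$ gaps of $\alpha$. For each of them, fix a \emph{gap tree} built on its maximal blocks.

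\paragraph{The trees.}
For $j=(\alpha,i)$, let $U_j$ be any tree built on the following pieces, in order of their leaves:
\begin{itemize}
\item the right comb on $(\alpha,i+1..P)$;
\item for each out-neighbor $\beta$ of $\alpha$, the left comb on $(\beta,1..i-1)$, the leaf $(\beta,i)$, and the right comb on $(\beta,i+1..P)$;
\item the gap trees of $\alpha$.
\end{itemize}
There are at most $4\Delta+2$ pieces, and every element of $\Gamma(j)$ is one of them. This proves (i). For (ii) there are two cases.

\paragraph{Within a layer.}
Suppose that $i>1$, so that $j-1=(\alpha,i-1)$. Take as common pieces:
\begin{itemize}
\item the leaf $j$ and the right comb on $(\alpha,i+1..P)$;
\item for each out-neighbor $\beta$ of $\alpha$, the left comb on $(\beta,1..i-2)$, the leaves $(\beta,i-1)$ and $(\beta,i)$, and the right comb on $(\beta,i+1..P)$;
\item the gap trees of $\alpha$.
\end{itemize}
Each defining piece of $U_j$ or $U_{j-1}$ is either one of these or is obtained by joining a leaf to an adjacent comb. So $c_j=O(1)$ suffices.

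\paragraph{Between layers.}
Suppose that $i=1$ and $\alpha\ge2$, so that $j-1=(\alpha-1,P)$. Call a layer \emph{special} if it is $\alpha$, an out-neighbor of $\alpha$, or an out-neighbor of $\alpha-1$. There are at most $2\Delta+1$ special layers. The other layers after $\alpha$ form at most $2\Delta+1$ maximal intervals. Take as common pieces the maximal blocks of these intervals and the individual leaves of the special layers. There are $O(P)$ pieces, and the first is the leaf $j$.

Every comb in the definition of $U_j$ or $U_{j-1}$ has all its leaves in a special layer, so it is built on common pieces. Now let $Z$ be a maximal block of a gap of $\alpha$ or of $\alpha-1$. A common piece that meets $Z$ is a block inside the same gap, so it is contained in $Z$ by maximality. Hence $Z$ is built on common pieces, and so are the gap trees. Thus $c_j=O(P)$ suffices.

The second case occurs fewer than $M$ times. With $c_1=1$ we obtain $\sum_jc_j=O(D)+O(MP)=O(D)$, which completes the proof. \qed

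\end{document}
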